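\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\eqd}{\stackrel{d}{=}}

\keywords{implicit extremes; implicit order statistics; concomitants; regular variation; affine normalization}

\begin{document}

\title{Implicit Extremes for Arbitrary Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rank $n$ iid random vectors in $\rr^d$ by a loss function $f$, and call the top one the implicit maximum. Scheffler and Stoev found its limit law for homogeneous losses and regularly varying vectors, under further conditions linking the two. We treat every Borel loss, every distribution, and scalar, coordinatewise or general affine normalization. We give a necessary and sufficient condition for convergence under a regularly varying normalization, and we determine what forces such a normalization. In the scalar and coordinatewise cases it is enough that the top two vectors converge in law, each one separately. In the affine case the top $d+1$ are enough. All implicit order statistics then converge jointly to an explicit limit. Neither of the numbers $2$ and $d+1$ can be lowered. For homogeneous, quasi-convex and monotone losses under scalar normalization, we give conditions on the limit under which the maximum alone is enough.
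\end{abstract}

\maketitle

\section{Introduction}

On the night of January 31, 1953, the North Sea broke through the dikes of the south-western Netherlands and killed more than 1800 people. A storm surge had arrived on top of a spring tide \cite{Ger}. To prepare for such an event one needs to know how large the damage can be, and also which combination of surge, tide and waves is likely to produce it. These factors live on different scales, and the damage depends on them through thresholds and interactions. One would therefore like a theory of the worst observed scenario that asks nothing of the form of the damage function.

Formally, let $X_1,X_2,\dots$ be independent copies of a random vector $X$ in $\rr^d$, and let $f:\rr^d\to\rr$ be a Borel loss function. List the first $n$ observations by decreasing loss as $X_{k(1;n)},\dots,X_{k(n;n)}$, breaking ties by the index. These are the \emph{implicit order statistics}, and $X_{k(n)}:=X_{k(1;n)}$ is the \emph{implicit maximum}. The notions are due to Scheffler and Stoev \cite{SS}. Their main result, Theorem 3.14, shows that $a_n^{-1}X_{k(n)}$ converges in law under four assumptions: $f$ is $1$-homogeneous; $X$ is regularly varying off a closed cone $D\subset[-\infty,\infty]^d$; $f$ is small precisely near $D$; and the closure of the discontinuity set of $f$ is null for the limit measure. Their Theorem 4.4 gives a converse for homogeneous losses that are continuous on $[-\infty,\infty]^d$. The later work of Goldbach \cite{Gol} and Kremer \cite{Kre} keeps a continuous homogeneous loss, and \cite{Kre} notes the lack of a direct counterpart of the Fisher--Tippett--Gnedenko theorem.

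Here we drop all four assumptions and allow normalization by affine maps. Let $U$ be the upper-tail rank of $f(X)$, a uniform variable on $(0,1)$, and let $A(\cdot)$ be a regularly varying family of affine maps with exponent $B$. Theorem \ref{t:main} shows that $A(n)^{-1}X_{k(n)}$ converges in law if and only if
\begin{equation}\label{e:intro}
 P\bigl(A(1/U)^{-1}X\in\cdot\mid U\le u\bigr)\Longrightarrow P_V,\qquad u\downarrow0,
\end{equation}
for some random vector $V$. The implicit order statistics then converge jointly to $(\Gamma_j^{-B}V_j)_{j\ge1}$, where the $\Gamma_j$ are Poisson arrival times and the $V_j$ are independent copies of $V$.

The harder question is whether regular variation has to be assumed. In the classical theory it follows from convergence of the maximum, and one would hope for the same here. This is false, even for the loss $f(x)=|x_2|$. We find the exact substitute. Suppose that each of the top $m$ implicit order statistics converges in law under a common normalization, with a non-degenerate limit for the first. Then \eqref{e:intro} holds for a regularly varying $A$, provided that
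\[
 m=2\ \ \text{(scalar or coordinatewise norming)},\qquad m=d+1\ \ \text{(affine norming)}.
\]
No joint convergence is assumed, and nothing is assumed about the losses $f(X_i)$. By Theorem \ref{t:sharp}, these values of $m$ are optimal in every dimension. Theorems \ref{t:hom} and \ref{t:convex} give two broad situations in which the maximum alone does suffice. The first contains the setting of \cite{SS}, and replaces the hypotheses there by necessary and sufficient ones.

Implicit order statistics are concomitants of the order statistics of $f(X_i)$. Sufficient conditions for the convergence of extreme concomitants are classical; see Galambos \cite{Gal}, Nagaraja and David \cite{ND}, Ledford and Tawn \cite{LT}, and the recent paper \cite{KK}. Condition \eqref{e:intro} is a form of the conditional extreme value model with random norming of Heffernan and Resnick \cite{HR}. Exceedances under matrix normalization are studied by Balkema and Embrechts \cite{BE}, and exceedances of a homogeneous loss by Dombry and Ribatet \cite{DR}. The sufficiency of \eqref{e:intro} is thus in line with known results. In \cite{HR,BE}, regular variation is deduced from limits that retain the variable used for ranking. In our problem that variable may disappear in the limit. To our knowledge, the converse statements in this generality and the optimal values of $m$ are new. The proof borrows two ideas. One is Singer's use of a decreasing chain of symmetry algebras to prove homogeneity \cite{Sin}. The other is the correction of norming operators by symmetries of the limit, as in Meerschaert \cite{Mee}.

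\medskip
\noindent\emph{Outline.} Section \ref{s:prelim} describes the implicit order statistics through a probability kernel. Section \ref{s:main} contains the main theorem. Section \ref{s:doa} treats domains of attraction for special losses, Section \ref{s:sharp} proves optimality, and Section \ref{s:ex} gives examples. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{s:prelim}

We write $\rho(\varphi)=\int\varphi\,d\rho$, and $g\rho$ for the image of a measure $\rho$ under a map $g$. The variables $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$, independent of everything else.

Let $G$ be the distribution function of $f(X)$, and let $Q(u)=\inf\{y:G(y)\ge1-u\}$ for $0<u<1$. With $\xi$ uniform on $(0,1)$ and independent of $X$, put
\[
 U=1-G(f(X))+\xi\,\bigl[G(f(X))-G(f(X)-)\bigr].
\]
Then $U$ is uniform on $(0,1)$ and $f(X)=Q(U)$ almost surely \cite{Rus}. Let $K_u$ be the conditional law of $X$ given $f(X)=Q(u)$. Since $\xi$ is independent of $X$, this is also the conditional law of $X$ given $U=u$. For $u\ge1$ set $K_u=\delta_0$.

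\begin{lemma}\label{l:rep}
Let $N_n/n\to t\in(0,\infty)$ and fix $r\ge1$. The total variation distance between the law of $(X_{k(j;N_n)})_{j\le r}$ and the mixture $\E\bigotimes_{j\le r}K_{\Gamma_j/(nt)}$ tends to zero.
\end{lemma}

\begin{proof}
Write $N=N_n$, and let $U_{1:N}<\dots<U_{N:N}$ be the ordered ranks. Given the ranks, the $X_i$ are independent with laws $K_{U_i}$, and the indices $k(j;N)$ are fixed. Now $K_u$ depends only on $Q(u)$, and $Q(U_{k(j;N)})=Q(U_{j:N})$. So the $X_{k(j;N)}$ are conditionally independent with laws $K_{U_{j:N}}$, whether or not there are ties. The density of $(ntU_{j:N})_{j\le r}$ is
\[
 \frac{N!}{(N-r)!\,(nt)^r}\Bigl(1-\frac{s_r}{nt}\Bigr)^{N-r},\qquad 0<s_1<\dots<s_r<nt .
\]
It converges pointwise to the density $e^{-s_r}$ of $(\Gamma_j)_{j\le r}$, and Scheff\'e's lemma applies.
\end{proof}

A \emph{kernel} is a measurable family $L=(L_s)_{s>0}$ of probability measures on $\rr^d$. We identify kernels that agree for almost all $s$. We write $L^n\to L$ if the probability measures $e^{-s}ds\,L^n_s(dx)$ converge weakly to $e^{-s}ds\,L_s(dx)$. Put
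\[
 \mu^j_t=\mu^j_t(L):=\E L_{\Gamma_j/t}=\int_0^\infty\frac{t^js^{j-1}}{(j-1)!}e^{-ts}L_s\,ds,\qquad \mu^j:=\mu^j_1 .
\]
All these measures have the same null sets. They depend smoothly on $t>0$, and differentiation gives
\begin{equation}\label{e:ladder}
 t\,\partial_t\mu^j_t=j\,(\mu^j_t-\mu^{j+1}_t).
\end{equation}

\begin{lemma}\label{l:ker}
{\rm(a)} $L^n\to L$ if and only if $\int_0^TL^n_s\,ds\Rightarrow\int_0^TL_s\,ds$ for all $T>0$. In this case $\E\bigotimes_{j\le r}L^n_{\Gamma_j/t}\Rightarrow\E\bigotimes_{j\le r}L_{\Gamma_j/t}$ for all $r$ and $t$.

{\rm(b)} If the laws $\mu^1(L^n)$ are tight, every subsequence of $(L^n)$ has a convergent subsequence.

{\rm(c)} Let $L^n\to L$, and let affine maps $g_n(s)$ converge locally uniformly in $s$ to a continuous $g(s)$. Then $(g_n(s)L^n_s)_s\to(g(s)L_s)_s$.

{\rm(d)} The laws $\mu^1_t(L)$, for $t$ in any open interval, determine $L$.
\end{lemma}

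\begin{proof}
For bounded continuous $\varphi$, the functions $s\mapsto L^n_s(\varphi)$ are uniformly bounded. By density, each of the two conditions in (a) says that they converge weak$^*$ in $L^\infty(0,\infty)$, for every $\varphi$. Tensor products span a dense subspace of $L^1((0,\infty)^r)$, so the products $\prod_jL^n_{s_j}(\varphi_j)$ converge weak$^*$ too. Integrating them against the density of $(\Gamma_j/t)_{j\le r}$ completes (a). In (b), both marginals of $e^{-s}ds\,L_s^n(dx)$ are tight and the first is fixed; apply Prokhorov's theorem and disintegrate. Part (c) is the extended continuous mapping theorem, and (d) is the uniqueness theorem for Laplace transforms.
\end{proof}

Given invertible affine maps $A_n$, we always take
\[
 L^n_s:=A_n^{-1}K_{s/n}.
\]
The two lemmas show that $(L^n)$ is relatively compact whenever $A_n^{-1}X_{k(n)}$ converges in law. They also show that if $L^n\to L$ along a subsequence and $N_n/n\to t$, then along that subsequence
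\begin{equation}\label{e:basic}
 \bigl(A_n^{-1}X_{k(j;N_n)}\bigr)_{j\le r}\Longrightarrow\E\bigotimes_{j\le r}L_{\Gamma_j/t}.
\end{equation}
The $j$th marginal of this limit is $\mu^j_t(L)$.

\section{Implicit extreme value laws}\label{s:main}

\subsection{Regular variation in groups of affine maps}

The normalizations are taken from one of three groups $\G$. Each comes with a notion of non-degeneracy and an integer $m$.

\medskip
\noindent{\bf Case S.} The maps $x\mapsto ax$ with $a>0$. A law is \emph{non-degenerate} if it is not $\delta_0$, and $m=2$.

\smallskip
\noindent{\bf Case C.} The maps $x\mapsto(a_ix_i+b_i)_{i\le d}$ with all $a_i>0$. A law is \emph{non-degenerate} if none of its marginals is a point mass, and $m=2$.

\smallskip
\noindent{\bf Case A.} All invertible affine maps. A law is \emph{non-degenerate} if it is not carried by an affine hyperplane, and $m=d+1$.

\medskip
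We view affine maps as $(d+1)\times(d+1)$ matrices. The Lie algebra of $\G$ is denoted by $\fg$, and $t^B=\exp(B\log t)$ for $B\in\fg$. Thus $t^B$ may include a translation.

\begin{defi}
A Borel function $A:(0,\infty)\to\G$ is \emph{regularly varying with exponent $B\in\fg$} if $A(t)^{-1}A(\lambda t)\to\lambda^B$ as $t\to\infty$, locally uniformly in $\lambda>0$.
\end{defi}

The next fact is elementary in Case S. It is Khinchin's theorem in Case C, and is due to Billingsley \cite{Bil} in Case A.

\begin{fact}[convergence of types]\label{f:types}
Let $\rho_n\Rightarrow\rho$ and $g_n\rho_n\Rightarrow\rho'$, where $g_n\in\G$ and $\rho,\rho'$ are non-degenerate. Then $(g_n)$ is relatively compact in $\G$, and $g\rho=\rho'$ for every limit point $g$.
\end{fact}

In particular, the symmetry group $\{g\in\G:g\rho=\rho\}$ of a non-degenerate law is compact. In Cases S and C it is therefore trivial.

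The group $\G$ acts on Schwartz distributions by push-forward. Hence $\fg$ acts on them by $Z\rho=\frac{d}{d\tau}e^{\tau Z}\rho\,|_{\tau=0}$, and $[Z,W]\rho=ZW\rho-WZ\rho$. We have $Z\rho=0$ if and only if $e^{\tau Z}\rho=\rho$ for all $\tau$. So, for a kernel $L$,
\begin{equation}\label{e:hj}
 \fh_j:=\{Z\in\fg:\ Z\mu^1=\dots=Z\mu^j=0\}
\end{equation}
is the Lie algebra of the group $H_j$ of common symmetries of $\mu^1,\dots,\mu^j$.

\subsection{Limit theorems for implicit extremes}

\begin{theorem}\label{t:main}
Let $f:\rr^d\to\rr$ be any Borel function, let $X$ be any random vector, and let $Y$ have a non-degenerate law. In each of the Cases S, C and A, the following are equivalent.

\smallskip
{\rm(i)} There are $A_n\in\G$ such that $A_n^{-1}X_{k(n)}\Rightarrow Y$ and each of the sequences $A_n^{-1}X_{k(j;n)}$, $2\le j\le m$, converges in law.

\smallskip
{\rm(ii)} There is a regularly varying $A$ such that $A(n)^{-1}X_{k(n)}\Rightarrow Y$.

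\smallskip
{\rm(iii)} There are a regularly varying $A$, with exponent $B$, and a random vector $V$ such that $Y\eqd\Gamma_1^{-B}V$ and
\begin{equation}\label{e:exc}
 P\bigl(A(1/U)^{-1}X\in\cdot\mid U\le u\bigr)\Longrightarrow P_V,\qquad u\downarrow0.
\end{equation}

Statements {\rm(ii)} and {\rm(iii)} hold for the same functions $A$, and their equivalence does not require non-degeneracy. Under {\rm(iii)}, with $A_n=A(n)$ and independent copies $V_j$ of $V$,
\begin{equation}\label{e:joint}
 \bigl(A_n^{-1}X_{k(j;n)}\bigr)_{j\ge1}\Longrightarrow\bigl(\Gamma_j^{-B}V_j\bigr)_{j\ge1}.
\end{equation}
Every sequence $(A_n)$ as in {\rm(i)} also satisfies \eqref{e:joint}, for some pair $(B,V)$ as in {\rm(iii)}. In Cases S and C, the function $t\mapsto A_{\lceil t\rceil}$ is itself regularly varying.
\end{theorem}

If $f(X)$ has no atoms, the condition $U\le u$ says that $f(X)$ exceeds the level $Q(u)$. The theorem thus identifies the domains of attraction of implicit maxima with those of implicit exceedances. Its proof rests on the next two lemmas and on Lemma \ref{l:chain} in the Appendix.

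\begin{lemma}\label{l:ss}
If $\mu^1_t(L)=t^B\mu^1(L)$ for all $t$ near $1$, then $L_s=s^{-B}P_V$ for some $V$. In particular the identity holds for all $t>0$.
\end{lemma}

\begin{proof}
For $\lambda$ and $t$ near $1$ we have $\mu^1_{\lambda t}=\lambda^B\mu^1_t$. By Lemma \ref{l:ker}(d), the kernels $(L_{s/\lambda})_s$ and $(\lambda^BL_s)_s$ coincide. Hence $s\mapsto s^BL_s$ is invariant, almost everywhere, under each dilation close to the identity. It is then invariant under each dilation, and so is almost everywhere constant by Fubini's theorem.
\end{proof}

\begin{lemma}\label{l:curve}
Suppose that $A_n^{-1}X_{k(j;n)}$ converges in law for each $j\le r$, with a non-degenerate limit for $j=1$. Let $L$ be a subsequential limit of $(L^n)$. Then there is a smooth curve $\beta_t\in\G$, defined for $t$ near $1$, such that $\beta_1=I$ and $\mu^j_t=\beta_t\mu^j$ for $j\le r$. With $B_t:=t\beta_t^{-1}\beta_t'\in\fg$, the identity
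\begin{equation}\label{e:B}
 B_t\mu^j=j(\mu^j-\mu^{j+1})
\end{equation}
holds for $j<r$ and all $t$ near $1$, and for $j=r$ at $t=1$.
\end{lemma}

\begin{proof}
By \eqref{e:basic}, the assumed limits are $\mu^1,\dots,\mu^r$. Fix $t>0$ and put $N=\lfloor nt\rfloor$. For $j\le r$ we have $A_N^{-1}X_{k(j;N)}\Rightarrow\mu^j$, while $A_n^{-1}X_{k(j;N)}\Rightarrow\mu^j_t$ along the subsequence. The law $\mu^1_t$ is non-degenerate, since it has the same null sets as $\mu^1$. By Fact \ref{f:types}, $A_n^{-1}A_N$ has a limit point $g_t$ along the subsequence, and $g_t\mu^j=\mu^j_t$ for all $j\le r$.

Let $\mathfrak p$ be a linear complement of $\fh_r$ in $\fg$. By Fact \ref{f:types} again, the distance from $g_t$ to the compact group $H_r$ tends to $0$ as $t\to1$. So for $t$ near $1$ we can write $g_t=e^{Z_t}h_t$, with $h_t\in H_r$, $Z_t\in\mathfrak p$ and $Z_t\to Z_1=0$. Put $\beta_t=e^{Z_t}$.

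The functionals $Z\mapsto(Z\mu^j)(\varphi)$, with $j\le r$ and $\varphi\in C_c^\infty$, separate the points of $\mathfrak p$. Choose pairs $(j_i,\varphi_i)$ for which they form a basis of the dual space. Then $\Phi(Z)=\bigl((e^Z\mu^{j_i})(\varphi_i)\bigr)_i$ is a diffeomorphism near $0\in\mathfrak p$. Since $\Phi(Z_t)=(\mu_t^{j_i}(\varphi_i))_i$ is smooth in $t$, so is $Z_t$.

Finally, differentiate $\mu^j_t=\beta_t\mu^j$ and use \eqref{e:ladder}. This gives $\beta_tB_t\mu^j=j(\mu^j_t-\mu^{j+1}_t)$ for $j\le r$, and \eqref{e:B} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: regularly varying normalizations.} Let $A$ be regularly varying with exponent $B$, and take $A_n=A(n)$. Put $\widetilde L^n_s=A(n/s)^{-1}K_{s/n}$. For $n>T$,
\[
 \frac1T\int_0^T\widetilde L^n_s\,ds=P\bigl(A(1/U)^{-1}X\in\cdot\mid U\le T/n\bigr).
\]
The conditional laws for $u\in[1/(n+1),1/n]$ differ by $O(1/n)$ in total variation. So by Lemma \ref{l:ker}(a), condition \eqref{e:exc} holds if and only if $\widetilde L^n$ converges to the constant kernel $P_V$. Now $L^n_s=A(n)^{-1}A(n/s)\widetilde L^n_s$, and $A(n)^{-1}A(n/s)\to s^{-B}$ locally uniformly. Applying Lemma \ref{l:ker}(c) in both directions, we see that \eqref{e:exc} is equivalent to
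\begin{equation}\label{e:Llim}
 L^n\to(s^{-B}P_V)_{s>0}.
\end{equation}
By \eqref{e:basic}, this implies \eqref{e:joint}. Hence (iii) implies (i) and (ii).

Conversely, (ii) gives $A(n)^{-1}X_{k(\lfloor nt\rfloor)}\Rightarrow t^BY$. So every subsequential limit $L$ satisfies $\mu^1_t(L)=t^BP_Y$ for all $t$. The limit is unique by Lemma \ref{l:ker}(d), and it has the form \eqref{e:Llim} by Lemma \ref{l:ss}. Thus (ii) implies (iii).

\smallskip
\emph{Step 2: the symmetry algebras stabilize.} From now on assume (i). Let $L$ be a subsequential limit of $(L^n)$. Apply Lemma \ref{l:curve} with $r=m$, and put $B=B_1$. The laws $\mu^1,\dots,\mu^m$ and the algebras $\fh_1\supset\dots\supset\fh_m$ do not depend on $L$. For $i\le j<m$ and $Z\in\fh_j$, identity \eqref{e:B} gives
\[
 [Z,B]\mu^i=ZB\mu^i=-i\,Z\mu^{i+1}.
\]
This vanishes for $i<j$. For $i=j$ it vanishes exactly when $Z\in\fh_{j+1}$. Therefore
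\begin{equation}\label{e:rec}
 \fh_{j+1}=\{Z\in\fh_j:\ [Z,B]\in\fh_j\},\qquad j<m.
\end{equation}
It follows that $\fh_{m-1}=\fh_m=:\fh$. In Cases S and C both algebras are zero, and in Case A this is Lemma \ref{l:chain}. By \eqref{e:rec} we have $[B,\fh]\subset\fh$. So every $t^B$ normalizes $\fh$ and the identity component $H$ of $H_m$.

\smallskip
\emph{Step 3: the limit kernel.} By \eqref{e:B}, $B_t-B\in\fh_{m-1}=\fh$. The curve $\eta_t=\beta_tt^{-B}$ starts at $I$ and satisfies
\[
 t\eta_t^{-1}\eta_t'=t^B(B_t-B)t^{-B}\in\fh .
\]
Hence $\eta_t\in H$, so $\beta_t\in Ht^B=t^BH$. Thus $\mu^1_t=t^B\mu^1$ for $t$ near $1$, and Lemma \ref{l:ss} gives $L_s=s^{-B}P_V$.

Let $L'$ be another subsequential limit, with exponent $B'$. Then $B'-B\in\fh$ by \eqref{e:B}. The same calculation, applied to the curve $t^{B'}$, gives $t^{B'}\mu^1=t^B\mu^1$ for all $t$. So $L'=L$ by Lemma \ref{l:ker}(d). Thus \eqref{e:Llim} holds for the given sequence $(A_n)$, and \eqref{e:joint} follows.

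\smallskip
\emph{Step 4: correcting the normalization.} Let $H^*$ be the compact group of common symmetries of all $\mu^1_t$, $t>0$. It is normalized by $2^B$, because $2^B\mu^1_t=\mu^1_{2t}$. For each $t>0$, \eqref{e:basic} gives
\[
 A_{2n}^{-1}X_{k(\lfloor2nt\rfloor)}\Rightarrow\mu^1_t,\qquad A_n^{-1}X_{k(\lfloor2nt\rfloor)}\Rightarrow2^B\mu^1_t .
\]
By Fact \ref{f:types}, $(A_n^{-1}A_{2n})$ is relatively compact and its limit points lie in $2^BH^*$. So we can write $A_{2^i}^{-1}A_{2^{i+1}}=2^Bg_i\varepsilon_i$ with $g_i\in H^*$ and $\varepsilon_i\to I$.

Define $h_0=I$ and $h_{i+1}=g_i^{-1}2^{-B}h_i2^B\in H^*$, and put $C_i=A_{2^i}h_i$. Then
\[
 C_i^{-1}C_{i+1}=2^Bh_{i+1}^{-1}\varepsilon_ih_{i+1}\longrightarrow2^B .
\]
Consequently the function $A(t):=C_i\,(t/2^i)^B$, $2^i\le t<2^{i+1}$, extended by $I$ on $(0,1)$, is regularly varying with exponent $B$.

Let $i=\lfloor\log_2n\rfloor$. Along any subsequence on which $n/2^i\to t$ and $h_i\to h$, relation \eqref{e:basic} gives
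\[
 A(n)^{-1}X_{k(n)}=(n/2^i)^{-B}h_i^{-1}A_{2^i}^{-1}X_{k(n)}\Longrightarrow t^{-B}h^{-1}\mu^1_t=\mu^1=P_Y .
\]
This proves (ii). The limit kernel for $A$ is determined by the laws $t^BP_Y$, so (iii) holds with the pair $(B,V)$ of Step 3. In Cases S and C, Fact \ref{f:types} gives $A_n^{-1}A(n)\to I$, which proves the last assertion.
\end{proof}

\section{Domains of attraction for special losses}\label{s:doa}

In this section we work in Case S and assume convergence of the implicit maximum only. We begin with homogeneous losses.

\begin{theorem}\label{t:hom}
Let $f:\rr^d\to[0,\infty)$ be Borel, with $f(\lambda x)=\lambda f(x)$ for all $\lambda>0$. Suppose that $P(f(Y)>0)>0$ and that $f$ is continuous at $P_Y$-almost every point. Then $a_n^{-1}X_{k(n)}\Rightarrow Y$ for some $a_n>0$ if and only if there are $\gamma\ge0$, $c>0$ and a random vector $\Theta$ such that:

{\rm(a)} $t\mapsto Q(1/t)$ is eventually positive and regularly varying with index $\gamma$;

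{\rm(b)} $P(X/f(X)\in\cdot\mid U\le u)\Rightarrow P_\Theta$ as $u\downarrow0$;

{\rm(c)} $Y\eqd c\,\Gamma_1^{-\gamma}\Theta$.

\noindent Moreover, {\rm(a)} and {\rm(b)} imply $X_{k(n)}/Q(1/n)\Rightarrow\Gamma_1^{-\gamma}\Theta$ for every Borel loss $f$.
\end{theorem}

\begin{proof}
Take $A(t)=Q(1/t)$ for large $t$. Then $A(1/U)=f(X)$ for small $U$, so (b) is \eqref{e:exc}. The last assertion and the `if' part now follow from Theorem \ref{t:main}.

Conversely, let $a_n^{-1}X_{k(n)}\Rightarrow Y$. The continuous mapping theorem gives $Q(U_{1:n})/a_n\Rightarrow f(Y)$. Since $nU_{1:n}\to\Gamma_1$ in total variation, $Q(\Gamma_1/n)/a_n\Rightarrow f(Y)$, where $Q=0$ on $[1,\infty)$. Write $f(Y)\eqd q(\Gamma_1)$ with $q$ non-increasing; then $q(s)>0$ for small $s$. Convergence in law implies convergence of quantiles, so $Q(s/n)/a_n\to q(s)$ at the continuity points of $q$.

Given $t>0$, choose a small $s$ such that $q$ is continuous and positive at $s$ and at $s/t$. By monotonicity, $Q(s/\lfloor nt\rfloor)/a_n\to q(s/t)$. Also $Q(s/\lfloor nt\rfloor)/a_{\lfloor nt\rfloor}\to q(s)$. Hence $a_{\lfloor nt\rfloor}/a_n$ has a limit in $(0,\infty)$ for every $t>0$. By \cite[Theorem 1.9.5]{BGT}, this implies that $a_{\lfloor t\rfloor}$ is regularly varying, with index $\gamma$ say.

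Fix a small continuity point $s$. Then $Q(1/t)\sim q(s)a_{\lfloor st\rfloor}\sim c\,a_{\lfloor t\rfloor}$ with $c=q(s)s^\gamma$. This proves (a), and $\gamma\ge0$ because $Q(1/t)$ is non-decreasing. So (ii) of Theorem \ref{t:main} holds with $A(t)=Q(1/t)$ and limit $Y/c$. Statement (iii) gives (b) and (c).
\end{proof}

\begin{remark}
For $\gamma>0$, condition (a) says that $P(f(X)>x)$ is regularly varying with index $-1/\gamma$. Then $P(f(X)>Q(u))\sim u$, so (b) is equivalent to
\[
 P(X/f(X)\in\cdot\mid f(X)>x)\Rightarrow P_\Theta,\qquad x\to\infty.
\]
For continuous $f$ this is the known polar criterion for regular variation with respect to the modulus $f$; see \cite{DR,SZM,BMM}. The limits in \cite[Theorem 3.14]{SS} satisfy our two requirements on $Y$. The four hypotheses of that theorem are thus one way to ensure (a) and (b) with $\gamma>0$. Theorem \ref{t:sharp} shows that the requirement $P(f(Y)>0)>0$ cannot be dropped.
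\end{remark}

Homogeneity can be replaced by a condition on the shape of the level sets.

\begin{theorem}\label{t:convex}
Let $f$ be Borel and either quasi-convex or non-decreasing in each coordinate. Suppose that $f(X)$ has no atoms and that $a_n^{-1}X_{k(n)}\Rightarrow Y$, where $Y$ has a Lebesgue density. Then $(a_n)$ is regularly varying, and \eqref{e:exc} and \eqref{e:joint} hold with $A(t)=a_{\lceil t\rceil}$.
\end{theorem}

\begin{proof}
Let $L$ be a subsequential limit of $(L^n)$, and let $(S,Y)$ have the law $e^{-s}ds\,L_s(dx)$. We first show that $S$ is a function of $Y$.

Fix $s>0$ and put $C_n=\{x:f(a_nx)\le Q(s/n)\}$. Since $Q$ is strictly decreasing, $L^n_r(C_n)=0$ for almost all $r<s$, and $L^n_r(C_n)=1$ for almost all $r\in(s,n)$. The sets $C_n$ are all convex or all lower sets. Along a further subsequence they converge in the Painlev\'e--Kuratowski sense to a closed set $C$ of the same kind, possibly empty \cite[Chapter 4]{RW}. The boundary of such a set is Lebesgue null.

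Every point outside $C$ has a neighborhood that eventually misses $C_n$. Every interior point $x$ of $C$ has a neighborhood that eventually lies in $C_n$. For convex sets this is \cite[Proposition 4.15]{RW}; for lower sets, approximate $x+\delta(1,\dots,1)\in C$ by points of $C_n$. The portmanteau theorem now gives
\[
 P(S<s,\ Y\in\operatorname{int}C)=0=P(S>s,\ Y\notin C).
\]
So $\{S>s\}=\{Y\in C\}$ almost surely. As $s$ was arbitrary, $S=\phi(Y)$ almost surely for some Borel $\phi$, and therefore $\mu^2(dx)=\phi(x)P_Y(dx)$.

Let $D$ be the generator of the dilations. Lemma \ref{l:curve} with $r=1$ gives $(1-\phi)P_Y=\gamma DP_Y$ for some real $\gamma$, and $\gamma\ne0$ because $\phi(Y)$ is not constant. If $(\phi',\gamma')$ comes from another subsequential limit, then
\[
 1-\phi'(Y)=(\gamma'/\gamma)(1-\phi(Y))\quad\text{almost surely}.
\]
Both $\phi(Y)$ and $\phi'(Y)$ are standard exponential. Comparing third moments gives $\gamma'=\gamma$, so $\phi'(Y)=\phi(Y)$. Hence $\mu^2$ is the same for all subsequential limits, and $a_n^{-1}X_{k(2;n)}$ converges in law. Theorem \ref{t:main} applies.
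\end{proof}

\begin{remark}
We do not know whether Theorem \ref{t:convex} extends to Cases C and A.
\end{remark}

\section{Implicit order statistics}\label{s:sharp}

We now show that Theorem \ref{t:main} uses the smallest possible number of order statistics.

\begin{theorem}\label{t:sharp}
In each of the Cases S, C and A, and for every $d\ge1$, there are a Borel loss $f$, a random vector $X$ and maps $A_n\in\G$ with the following properties. The sequence $A_n^{-1}X_{k(j;n)}$ converges in law for each $j\le m-1$, with a non-degenerate limit for $j=1$. Yet statements {\rm(i)--(iii)} of Theorem \ref{t:main} fail for every non-degenerate $Y$. In Case S with $d\ge2$, one can take $f(x)=|x_2|$.
\end{theorem}

The idea is to let the implicit maximum have a fixed spherical law centered at $c(\log n)$, for a curve $c$ in $\rr^d$. By \eqref{e:ladder}, the $j$th order statistic then depends on $j-1$ derivatives of $c$. So the first $d$ order statistics cannot detect the last Frenet curvature of $c$.

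\begin{proof}
\emph{Step 1: the curve.} Let $e_1,\dots,e_d$ be the standard basis. Put
\[
 \kappa_0=\dots=\kappa_{d-2}=1,\qquad\kappa_{d-1}=\kappa(\tau):=2+\sin\tau .
\]
Let $\Omega(\tau)$ be the skew tridiagonal matrix with $\Omega_{i+1,i}=\kappa_i$ for $1\le i<d$. For $\epsilon>0$, solve
\[
 R'=R\,\Omega,\quad R(0)=I,\qquad c'=\epsilon\kappa_0Re_1,\quad c(0)=0 .
\]
The solutions are entire, and $R(\tau)$ is orthogonal for real $\tau$. By Gronwall's inequality along vertical segments, $|c'|\le C\epsilon$ on the strip $|\operatorname{Im}\tau|\le\pi$.

The vectors $v_i=R^{-1}c^{(i)}$ satisfy $v_1=\epsilon\kappa_0e_1$ and $v_{i+1}=v_i'+\Omega v_i$. By induction, for $i<d$ the vector $v_i$ is constant, lies in the span of $e_1,\dots,e_i$, and has $i$th coordinate $\epsilon$. One more step gives
\begin{equation}\label{e:vd}
 v_d(\tau)=w+\epsilon\kappa(\tau)e_d,\qquad w\text{ constant},\quad w\perp e_d .
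\end{equation}

\emph{Step 2: the kernel.} Let $g(x)=C_d(1+|x|^2)^{-d-1}$, normalized to be a probability density. It has finite second moments. For small $\epsilon$, Lemma \ref{l:inv} provides a kernel $\ell$ such that
\[
 \mu^1_t(\ell)(dx)=g(x-c(\log t))\,dx,\qquad t>0.
\]
Put $\tau=\log n$ and $A_nx=c(\tau)+R(\tau)x$. By \eqref{e:ladder} and the rotation invariance of $g$, the law $A_n^{-1}\mu^j_n(\ell)$ has the density
\[
 \prod_{i=1}^{j-1}\Bigl(1-\frac{\partial_\sigma}i\Bigr)\,g(x-b(\sigma))\Big|_{\sigma=0},\qquad b(\sigma):=R(\tau)^{-1}\bigl(c(\tau+\sigma)-c(\tau)\bigr).
\]
Here $b(0)=0$ and $b^{(i)}(0)=v_i(\tau)$. So for $j\le d$ this law does not depend on $n$.

For $j=d+1$ it is a law $\rho_\kappa$ that depends only on $\kappa=\kappa(\tau)$, and does so continuously. By \eqref{e:vd}, the mean of $\rho_\kappa$ is $w'+(-1)^d\epsilon\kappa e_d/d!$, where $w'$ is constant and $w'\perp e_d$. In particular, the means of $\rho_1$ and $\rho_3$ have different norms.

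\smallskip
\emph{Step 3: the loss.} Let $U'$ be uniform on $(0,1)$, and let $X'$ have the law $\ell_u$ given $U'=u$. In a sample of $n$ such pairs, let $X'_{[j:n]}$ be the vector paired with $U'_{j:n}$. As in Lemma \ref{l:rep}, its law is within $o(1)$ of $\mu^j_n(\ell)$ in total variation.

The sets $\Lambda_N=2^{-N}(2\mathbb Z+1)^d$, $N\ge1$, are disjoint. Define $f=N$ on $\Lambda_N$ and $f=0$ elsewhere. Let $X$ be a measurably chosen point of $\Lambda_{\lfloor1/U'\rfloor}$ nearest to $X'$. Then
\[
 f(X)=\lfloor1/U'\rfloor,\qquad|X-X'|\le\sqrt d\,2^{-f(X)}.
\]
Since $(nU'_{i:n})_i\Rightarrow(\Gamma_i)_i$, the $j+1$ largest losses are of order $n$, and they are distinct with probability tending to one. Hence $X_{k(j;n)}-X'_{[j:n]}\to0$ in probability.

The maps $A_n$ are isometries. So $A_n^{-1}X_{k(j;n)}$ converges in law for $j\le d$, and for $j=1$ the limit has density $g$. Also $A_n^{-1}X_{k(d+1;n)}\Rightarrow\rho_\kappa$ along any subsequence on which $\kappa(\log n)\to\kappa$. Such subsequences exist for $\kappa=1$ and for $\kappa=3$.

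\smallskip
\emph{Step 4: Case A.} Suppose that (i) holds for some maps $\widetilde A_n$ and some non-degenerate $Y$, and let $\rho$ be the limit law for $j=d+1$. By Fact \ref{f:types}, the sequence $A_n^{-1}\widetilde A_n$ has limit points $D_1$ and $D_3$ along the two subsequences just found. Both map $P_Y$ to $g(x)dx$. Moreover $D_1\rho=\rho_1$ and $D_3\rho=\rho_3$.

The map $D_3D_1^{-1}$ preserves the law $g(x)dx$, which has mean zero and a scalar covariance matrix. So it is orthogonal. It also maps $\rho_1$ to $\rho_3$, which contradicts Step 2.

\smallskip
\emph{Step 5: Cases S and C.} Use the construction with $d=1$, where $c(\tau)=\epsilon(2\tau+1-\cos\tau)$. Call the resulting variable and loss $X^*$ and $f^*$.

In Case C, append $d-1$ independent standard normal coordinates to $X^*$. Let $f(x)=f^*(x_1)$, and let $A_n$ be the translation by $c(\log n)e_1$.

In Case S, let $A_n$ be multiplication by $a_n=e^{c(\log n)}\to\infty$. For $d=1$, take $X=e^{X^*}$ and $f(x)=f^*(\log x)$ for $x>0$. For $d\ge2$, take $X=(e^{X'},1-U',0,\dots,0)$ and $f(x)=|x_2|$.

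In each case $A_n^{-1}X_{k(n)}$ has a non-degenerate limit. If (ii) held, then $A_n^{-1}A(n)$ would converge, by Fact \ref{f:types} and the triviality of the symmetry groups. Then $A_n^{-1}A_{2n}$ would converge too. This is false, since $c(\log2n)-c(\log n)$ has no limit.
\end{proof}

\begin{remark}
Every pair $(B,V)$ occurs in \eqref{e:joint}. Apply Step 3 to $X'=(U')^{-B}V$, with $V$ independent of $U'$, and take $A_n=n^B$. The rounding error is negligible, because $\|n^{-B}\|$ grows at most polynomially.
\end{remark}

\section{Examples}\label{s:ex}

\begin{example}[Geometric mean]
The loss $f(x)=\sqrt{x_1^+x_2^+}$ is singled out in \cite[Remark 3.16]{SS} as one to which the theory there does not apply. Theorem \ref{t:hom} covers it.

Let $X=Z(e^\eta,e^{-\eta})$, where $Z$ is standard Pareto and $\eta$ is any independent random variable. Then $X_{k(n)}/n\Rightarrow\Gamma_1^{-1}(e^\eta,e^{-\eta})$. This holds even for Cauchy $\eta$, when $|X|$ has no finite moment of positive order.

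Suppose instead that $X$ has independent standard Pareto components. Given $f(X)=y$, the logarithm of the first component of $X/f(X)$ is uniform on $(-\log y,\log y)$. So (b) fails, and no scalar normalization gives a limit with $P(f(Y)>0)>0$.
\end{example}

\begin{example}[Index zero]
Let $X$ be standard normal in $\rr^d$ and $f(x)=|x|$. Then $Q(1/t)\sim\sqrt{2\log t}$, and Theorem \ref{t:hom} applies with $\gamma=0$. Thus $X_{k(n)}/\sqrt{2\log n}$ converges to the uniform law on the sphere, although $X$ is not regularly varying. This shows that \cite[Theorem 4.4]{SS} should be read with the proviso that $f(Y)$ is not constant.
\end{example}

\begin{example}[A curved loss with light tails]
Let $X$ be standard normal in $\rr^2$ and $f(x)=x_1-x_2^2$. Given $f(X)=y$, the second coordinate $X^{(2)}$ has a density proportional to $\exp\{-(y+\frac12)x^2-x^4/2\}$. Hence, conditionally and as $y\to\infty$,
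\[
 \bigl(y(X^{(1)}-y),\ \sqrt y\,X^{(2)}\bigr)\Longrightarrow(W^2,W),\qquad W\sim N(0,\tfrac12).
\]
The tail of $f(X)$ is asymptotic to a multiple of $y^{-3/2}e^{-y^2/2}$. So $q_t:=Q(1/t)$ satisfies $q_t(q_{\lambda t}-q_t)\to\log\lambda$. The maps $A(t)x=(q_t+x_1/q_t,\ x_2/\sqrt{q_t})$ are therefore regularly varying, and $\lambda^B$ is the translation by $(\log\lambda,0)$. Theorem \ref{t:main} gives
\[
 \Bigl(q_n\bigl(X^{(1)}_{k(n)}-q_n\bigr),\ \sqrt{q_n}\,X^{(2)}_{k(n)}\Bigr)\Longrightarrow(W^2-\log\Gamma_1,\ W).
\]
\end{example}

\appendix
\section{Auxiliary lemmas}

The first lemma is the source of the number $d+1$. Its proof uses the standard root space theory of compact Lie algebras \cite[Chapter IV]{Kna}.

\begin{lemma}\label{l:chain}
Let $\fh_1$ be the Lie algebra of a compact group of affine maps of $\rr^d$, and let $B$ belong to the Lie algebra of the affine group. Define $\fh_{j+1}=\{Z\in\fh_j:[Z,B]\in\fh_j\}$. Then $\fh_d=\fh_{d+1}$.
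\end{lemma}

\begin{proof}
After an affine change of coordinates, $\fh_1\subset\so(d)$. We use the inner product $\operatorname{tr}(Z^\top W)$ on matrices, for which $\operatorname{ad}Z$ is skew whenever $Z\in\so(d)$. Each $\fh_j$ is a subalgebra, by the Jacobi identity. Once two consecutive terms agree, the chain is constant. So suppose, for a contradiction, that $\fh_1\supsetneq\dots\supsetneq\fh_{d+1}$.

Let $B_j$ be the component of $B$ orthogonal to $\fh_j$. For $Z\in\fh_j$ we have $[Z,B-B_j]\in\fh_j$ and $[Z,B_j]\perp\fh_j$. Hence $\fh_{j+1}=\{Z\in\fh_j:[Z,B_j]=0\}$. For $j<d$ put $W_j=B_{j+1}-B_j$. Since $\fh_{j+1}$ commutes with $B_j$, we obtain
\begin{equation}\label{e:W}
 \fh_{j+2}=\{Z\in\fh_{j+1}:[Z,W_j]=0\},\qquad 1\le j<d .
\end{equation}
Thus $W_j\ne0$, and by construction $W_j\in\fh_j\cap\fh_{j+1}^\perp$. Let $W_d$ be any non-zero element of $\fh_d\cap\fh_{d+1}^\perp$. Then $W_1,\dots,W_d$ are non-zero and pairwise orthogonal. By \eqref{e:W},
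\[
 [W_i,W_j]=0\ \text{ if }|i-j|\ge2,\qquad[W_j,W_{j+1}]\ne0\ \text{ for }j<d.
\]

The elements $W_1,W_3,\dots$ span an abelian subalgebra of dimension $\lceil d/2\rceil$, while $\so(d)$ has rank $\lfloor d/2\rfloor$. This rules out odd $d$. The case $d=2$ is impossible because $\so(2)$ is abelian.

Let $d\ge4$ be even. Then $W_1,W_3,\dots,W_{d-1}$ span a Cartan subalgebra of $\so(d)$. Let $\mathfrak a$ be the span of $W_1,W_3,\dots,W_{d-5}$, with $\mathfrak a=0$ if $d=4$. Let $\mathfrak l$ be the orthogonal complement of $\mathfrak a$ in its centralizer in $\so(d)$. This is a compact Lie algebra of rank two, whose roots are the roots of $\so(d)$ that vanish on $\mathfrak a$. Since $d$ is even, all these roots have the same length. So the root system of $\mathfrak l$ is empty or of type $A_1$, $A_1\times A_1$ or $A_2$. A proper closed subsystem of any of these contains at most one pair of roots. Hence every proper subalgebra of $\mathfrak l$ of rank two is abelian or isomorphic to $\mathfrak u(2)$.

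By \eqref{e:W}, $\fh_{d-3}$ commutes with $\mathfrak a$, and it is also orthogonal to $\mathfrak a$. So $\fh_{d-2}\subsetneq\fh_{d-3}\subset\mathfrak l$. The algebra $\fh_{d-2}$ has rank two, since it contains the commuting elements $W_{d-2}$ and $W_d$. Its subalgebra $\fh_{d-1}$ is not abelian, since it contains $W_{d-1}$ and $W_d$. Therefore $\fh_{d-2}\cong\mathfrak u(2)$, and $\fh_{d-1}$ contains its derived algebra $\mathfrak{su}(2)$. Being orthogonal to $\fh_{d-1}$, the element $W_{d-2}$ is then central in $\fh_{d-2}$. This contradicts $[W_{d-2},W_{d-1}]\ne0$.
\end{proof}

\begin{lemma}\label{l:inv}
Let $g(x)=C_d(1+|x|^2)^{-d-1}$ be the probability density of Section \ref{s:sharp}. There is $\delta_0=\delta_0(d)>0$ with the following property. Let $c:\mathbb C\to\mathbb C^d$ be entire and real on $\rr$, with $|c'|\le\delta\le\delta_0$ on the strip $|\operatorname{Im}\tau|\le\pi$. Then there are probability densities $\ell_s$, $s>0$, such that
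\[
 \int_0^\infty te^{-ts}\ell_s(x)\,ds=g(x-c(\log t)),\qquad t>0,\ x\in\rr^d .
\]
\end{lemma}

\begin{proof}
Extend $g$ holomorphically as $C_d(1+\sum_iz_i^2)^{-d-1}$. For $z=x+iy$ with $|y|\le\frac12$ we have $|1+\sum_iz_i^2|\ge\frac34(1+|x|^2)$. Hence $|g(z)|+|\nabla g(z)|\le Cg(x)$. Also $g(x+a)\le C(1+|a|)^{2d+2}g(x)$ for real $a$. So, for real $x$ and $|\operatorname{Im}h|\le\frac12$,
\begin{equation}\label{e:har}
 |g(x+h)-g(x)|\le C|h|(1+|h|)^{2d+2}g(x).
\end{equation}
Moreover $\int g(x+h)\,dx=1$ for such $h$, by analytic continuation from real $h$. We take $\delta_0\le1/(2\pi)$, so that $|\operatorname{Im}c|\le\frac12$ on the strip.

Let $\mathcal H$ be the contour formed by the rays $\arg w=\pm3\pi/4$, $|w|\ge1$, and the arc $|w|=1$, $|\arg w|\le3\pi/4$, oriented upwards. Then $\frac1{2\pi i}\int_{\mathcal H}e^w\,dw/w=1$. Define
\[
 \ell_s(x)=\frac1{2\pi i}\int_{\mathcal H}e^w\,g\bigl(x-c(\log w-\log s)\bigr)\frac{dw}w .
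\]
This is real by symmetry, and $\int\ell_s(x)\,dx=1$ by Fubini's theorem. Apply \eqref{e:har} at the point $x'=x-c(-\log s)$, with $h=c(-\log s)-c(\log w-\log s)$. Since $|h|\le\delta|\log w|$ and $e^w$ decays exponentially on $\mathcal H$, we get
\[
 |\ell_s(x)-g(x')|\le C'\delta\,g(x'),
\]
where $C'$ depends only on $d$. Thus $\ell_s>0$ if $\delta_0<1/C'$.

Finally, fix $x$ and $t$. The function $F(p)=g(x-c(\log p))/p$ is holomorphic and $O(1/|p|)$ for $|\arg p|<\pi$. Substituting $w=ps$ and using Cauchy's theorem, we obtain
\[
 \ell_s(x)=\frac1{2\pi i}\int_{(t/2)\mathcal H}e^{ps}F(p)\,dp .
\]
On this contour $\operatorname{Re}p\le t/2$. Fubini's theorem, followed by closing the contour to the right, gives
\[
 \int_0^\infty e^{-ts}\ell_s(x)\,ds=\frac1{2\pi i}\int_{(t/2)\mathcal H}\frac{F(p)}{t-p}\,dp=F(t).\qedhere
\]
\end{proof}

\end{document}
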